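# The Sharp Approximation Threshold for Submodular Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal approximation ratio for Submodular Facility Location with $n$ clients is $(1+o(1))\ln\ln n$ in the value-oracle model. On tree, planar and doubling metrics our algorithm has ratio $O((\log\log\log n)^2)$, down from $O(\log\log n)$. Both guarantees hold with affine opening costs and arbitrary client demands. The main tool is a rounding theorem for intervals with triple-logarithmic loss. It also improves the best known ratio for submodular joint replenishment, and we show that it is optimal up to the exponent.

## 1. Introduction

An instance has $n$ clients $C$ and $m$ facilities $F$ in a metric $d$. It also has a monotone submodular function $g:2^C\to\mathbb R_{\ge0}$ with $g(\emptyset)=0$, given by a value oracle. We seek $\varphi:C\to F$ minimizing
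$$\underbrace{\sum_f g_f(\varphi^{-1}(f))}_{\mathrm{open}(\varphi)}+\underbrace{\sum_c q_c\,d(c,\varphi(c))}_{\mathrm{conn}(\varphi)} .$$
In *Submodular Facility Location* (SFL), $g_f=g$ and $q_c=1$. In *affine SFL with demands*, $g_f(S)=p_f\mathbf 1[S\ne\emptyset]+w_fg(S)$, and $p_f,w_f,q_c\ge0$ are arbitrary.

### Previous results

- Svitkina and Tardos [ST] gave an $O(\log n)$-approximation.
- Abbasi et al. [A+] gave an $O(\log\log n)$-approximation, also for purely additive or purely multiplicative costs. They left open an $O(\log\log n)$ ratio for affine costs and a constant ratio on trees.
- Elmachtoub, Natura and Neuwohner [ENN] proved that, for some constant $\alpha_0>0$, polynomially many queries cannot achieve ratio $\alpha_0\log\log n$. So the order of growth on general metrics cannot be improved.
- The rounding in [A+] comes from Bosman and Olver [BO]. Their $O(\log\log\min(N,T))$ ratio for submodular joint replenishment, with $N$ items and $T$ periods, is the best known (see [LPZ]).

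### New results

Write $\lambda(x)=\log_2\log_2\log_2(x+16)$. Ratios of randomized algorithms are in expectation.

**Theorem 1.** Affine SFL with demands has a randomized polynomial-time algorithm with ratio $\ln\ln n+O(\lambda(n)^2)$.

**Theorem 2.** For infinitely many $n$, no randomized algorithm making at most $\exp(n^{1/3})$ queries has ratio $\ln\ln n-5\ln\ln\ln n$ for SFL. This holds even if $g$ is a matroid rank function.

**Theorem 3.** Affine SFL with demands has a randomized polynomial-time $O(\lambda(n)^2)$-approximation on metrics of bounded doubling dimension, and on weighted graphs excluding a fixed minor, such as trees and planar graphs.

**Theorem 4.** The configuration LP of SFL has integrality gap $\Omega(\lambda(n)/\log\lambda(n))$ on hierarchically well-separated trees.

Theorems 1 and 2 determine the leading constant, and Theorem 1 resolves the affine question of [A+].

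Theorem 1 also covers universal stochastic facility location, where $g(S)$ is the probability that $S$ contains an active client and $q_c=g(\{c\})$. The ratio in [A+] was $O(\log\log(n/\pi_{\min}))$, with $\pi_{\min}$ the least activation probability.

For joint replenishment we obtain ratio $O(\lambda(T)^2)$ (Corollary 11). We do not close the quadratic gap between Theorems 3 and 4.

We keep the two-stage plan of [A+]: sample from the LP, then round on a random hierarchy. In [A+] each stage loses order $\log\log n$. Our new rounding makes the second loss a lower-order term.

### Notation

For $z\in\mathbb R_{\ge0}^C$, the Lovász extension is $\hat g(z)=\int_0^\infty g(\{c:z_c>\theta\})\,d\theta$. It is monotone, positively homogeneous and convex, hence subadditive. For $\kappa>0$, with coordinatewise operations, the definition gives
$$\hat g(z)=\hat g(\min(z,\kappa))+\hat g((z-\kappa)^+),\tag{1}$$
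$$g(\{c:z_c\ge\kappa\})\le\hat g(z)/\kappa.\tag{2}$$

For vectors $z=(z^v)$ indexed by locations, let $\mathrm{val}(z)=\sum_v\hat g(z^v)$ and $z(A)=\sum_{v\in A}z^v$. We call $z_c(A)$ the *mass* of $c$ in $A$. The *$g$-cost* of an assignment $\varphi$ is $\sum_vg(\varphi^{-1}(v))$. By subadditivity, a union of partial assignments costs at most the sum of their costs.

## 2. Rounding on intervals

**Theorem 5.** Suppose each client $c$ has an interval $I_c\subseteq\{1,\dots,T\}$ with $z_c(I_c)\ge1$. In polynomial time one can find $\varphi$ with $\varphi(c)\in I_c$ for all $c$ and $g$-cost $O(\lambda(\min(n,T))^2)\,\mathrm{val}(z)$.

Bosman and Olver also use truncated vectors, to decide which level sets to buy. We instead keep the part that is cut off, and treat it as a new and more structured fractional solution.

### 2.1 Overflow

Take a tree with vectors $z^v$ on its vertex set $V$, and a *cap* $\kappa>0$. Put $a(A)=\min(z(A),\kappa)$. Start with isolated vertices and insert the edges one at a time, in any order. Define the *overflow* $y$ by
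$$y^v=z^v-a(\{v\}),\qquad y^e=a(A)+a(B)-a(A\cup B),$$
where $A,B$ are the two components joined when $e$ is inserted.

**Lemma 6.** We have $y\ge0$ and the following.

1. $\mathrm{val}(y)\le\mathrm{val}(z)$, and client $c$ has total $y$-mass $(z_c(V)-\kappa)^+$.
2. If $y^v_c>0$, then $z^v_c>\kappa$. If $y^e_c>0$, then $z_c(A)>0$, $z_c(B)>0$ and $z_c(A\cup B)>\kappa$.
3. If $z_c(A),z_c(B)\ge\kappa$, then $y_c^e=\kappa$.

*Proof.* Since $a(A\cup B)=\min(a(A)+a(B),\kappa)$, we have $y^e=(a(A)+a(B)-\kappa)^+$. This gives nonnegativity and items 2 and 3. By (1) and subadditivity,
$$\hat g(y^v)=\hat g(z^v)-\hat g(a(\{v\})),\qquad \hat g(y^e)\le\hat g(a(A))+\hat g(a(B))-\hat g(a(A\cup B)).$$
These bounds telescope, as do the definitions of $y$. This gives item 1. ∎

### 2.2 Vertical paths

In the next two lemmas the tree is rooted. Each client $c$ has a *vertical path* $P_c$, running from a vertex to one of its descendants, and must be assigned to a vertex of $P_c$.

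**Lemma 7.** Partition the tree into connected blocks, and let $R$ be the set of block roots. Let each $x_c$ be supported on $P_c$. Call $c$ *good* if $x_c(R)\ge\kappa$ and $x_c(B_c)\ge\kappa$ for some block $B_c$. The good clients can be assigned at $g$-cost at most $2\,\mathrm{val}(x)/\kappa$.

*Proof.* If the root of $B_c$ lies on $P_c$, assign $c$ to it. By (2), these clients cost at most $\sum_B\hat g(x(B))/\kappa\le\mathrm{val}(x)/\kappa$.

For any other good client, the top of $P_c$ is a non-root vertex of $B_c$. Assign $c$ to the highest vertex $r$ of $P_c\cap R$. The parent of $r$ lies in $B_c$, and $c$ has mass at least $\kappa$ in the subtree of $r$.

To bound the cost, take the overflow $y$ of $x$ with cap $\kappa$. First insert the edges inside blocks, then the remaining edges from deepest to shallowest. When the edge $e$ from $r$ to its parent is inserted, one component is the whole subtree of $r$ and the other contains $B_c$. So $y^e_c=\kappa$ for every client assigned to $r$ in this way. By (2) and Lemma 6, these clients also cost at most $\mathrm{val}(x)/\kappa$. ∎

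**Lemma 8.** Suppose all depths lie in $\{0,\dots,2^L-1\}$, and let $\Lambda=\lceil\log_2(L+1)\rceil$. Let each $z_c$ be supported on $P_c$ with mass 1. Then all clients can be assigned at $g$-cost at most $4(\Lambda+1)^2\,\mathrm{val}(z)$.

*Proof.* Call vertices and edges *elements*. Vertices have *rank* 0. An edge has rank $i\ge1$ if the depth of its lower endpoint is an odd multiple of $2^{i-1}$. The *position* of a vertex is itself, and the position of an edge is its lower endpoint.

An *$i$-piece* is a component of the forest of edges of rank at most $i$. Its depths lie in a range $[j2^i,(j+1)2^i)$. Hence a vertical path has at most one element of rank $i$ inside a given $i$-piece.

Take the overflow $y$ of $z$ with cap $1/2$, inserting edges by increasing rank. By Lemma 6, $y_c$ has mass $1/2$ and is supported on elements of $P_c$. Moreover, every support element of rank at most $i$ lies in an $i$-piece of $z_c$-mass greater than $1/2$. There is at most one such piece. Therefore:

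- **(a)** All support elements of $y_c$ of rank at most $i$ lie in one $i$-piece.
- **(b)** The support of $y_c$ has at most one element of each rank.

Now view $y_c$ as a measure on the ranks $\{0,\dots,2^\Lambda-1\}$. A *window* is a dyadic interval of at least two ranks. Put $\kappa=1/(2(\Lambda+1))$.

For each client, either some rank has mass at least $\kappa$, or some window has mass at least $\kappa$ in both halves. Indeed, suppose there is no such window. Start from the full range and pass $\Lambda$ times to the heavier half. Each step loses less than $\kappa$, so the final rank has mass at least $1/2-\Lambda\kappa=\kappa$.

In the first case, (b) gives a single element of mass at least $\kappa$. Assign the client to its position. By (2), these clients cost at most $\mathrm{val}(y)/\kappa$.

For the second case, fix a window $I$ whose lower half ends at rank $i$. Form $x^I$ by moving the vectors $y$ of all elements with rank in $I$ to their positions. Apply Lemma 7 to $x^I$, with the $i$-pieces as blocks. By (a), a client's mass from the lower half of $I$ lies in one block. Its mass from the upper half lies on block roots. So every client with mass at least $\kappa$ in both halves is good.

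Each rank lies in $\Lambda$ windows, so $\sum_I\mathrm{val}(x^I)\le\Lambda\,\mathrm{val}(y)$. The total cost is at most $(2\Lambda+1)\mathrm{val}(y)/\kappa\le4(\Lambda+1)^2\mathrm{val}(z)$. ∎

### 2.3 Proof of Theorem 5

Decrease $z$ so that each $z_c$ is supported on $I_c$ with mass 1. The interval endpoints cut the line into at most $2n+1$ cells. Contract each cell to a point, adding its vectors. This does not increase $\mathrm{val}(z)$. After padding, the line has $2^D=O(\min(n,T))$ points.

View the line as a path and take the overflow $y$ with cap $1/2$. Order the edges so that every insertion joins the two halves of a dyadic interval. Then $y$ is indexed by the dyadic intervals, including singletons. These form a binary tree of depth $D$.

If $y^J_c>0$, then $z_c(J)>1/2$, so the support of $y_c$ is a chain. Let $P_c$ be the shortest vertical path containing it. Lemma 8, applied to $2y$, assigns each client to some $J\in P_c$, at total $g$-cost $O(\lambda(2^D)^2)\,\mathrm{val}(z)$.

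It remains to replace $J$ by a point of $I_c$. Let $J^*$ be the top of $P_c$. Every member of $P_c$ meets $I_c$. If $J^*$ is not a singleton, both its halves meet $I_c$ by Lemma 6.

- If $J$ is a singleton, use its point.
- If $J=J^*$ is not a singleton, then $I_c$ contains the last point of its left half.
- Otherwise $J$ lies in one half of $J^*$. Then $I_c$ meets both $J$ and its complement, so it contains an endpoint of $J$.

The clients of each $J$ go to at most three points, so the cost at most triples. All steps take polynomial time. ∎

## 3. Affine opening costs

For a fractional assignment $z$, put $\mathrm{open}(z)=\sum_f\hat g_f(z^f)=\sum_f\big(p_f\max_cz^f_c+w_f\hat g(z^f)\big)$.

**Lemma 9.** Suppose $F$ is linearly ordered and each $z_c$ is supported on an interval $I_c$ with mass 1. In polynomial time one can find $\varphi$ with $\varphi(c)\in I_c$ and $\mathrm{open}(\varphi)=O(\lambda(n)^2)\,\mathrm{open}(z)$.

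*Proof.* Let $\omega_c$ be a median of $w_f$ under $z_c$. Thus both $Q_c=\{f\in I_c:w_f\le\omega_c\}$ and $\{f\in I_c:w_f\ge\omega_c\}$ have mass at least $1/2$.

*Fixed costs.* Make $\lfloor8m\max_cz^f_c\rfloor$ copies of each facility $f$. Each $Q_c$ has at least $4m-m=3m$ copies. We color some of the copies with $m$ colors, by the method of Asinowski et al. [As+].

Insert the copies, in order of increasing $w_f$, into a list sorted by position. Maintain two invariants:

- any $m$ consecutive entries contain each color at most once;
- any $3m-2$ consecutive entries contain every color.

New entries are uncolored, which preserves the first invariant. Suppose $3m-2$ consecutive entries miss a color. By the first invariant, one of the middle $m$ entries is uncolored. Give it the missing color, which again preserves the first invariant. Repeat until the second invariant holds.

At some moment the copies of $Q_c$ are consecutive, so they contain every color. The cheapest color class therefore gives a set $F'$ that meets every $Q_c$ and satisfies
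$$\sum_{f\in F'}p_f\le8\sum_fp_f\max_cz_c^f.$$
We use only facilities in $F'$.

*Variable costs.* If $\omega_c=0$, assign $c$ to $F'\cap Q_c$ at no variable cost. Group the other clients into classes $C_j=\{c:2^{j-1}<\omega_c\le2^j\}$, and let $F_j=\{f\in F':w_f\le2^j\}$.

For each nonempty class, build a fractional solution on $F_j$. For every $f$ with $w_f>2^{j-1}$, add $z^f$ to the nearest point of $F_j$ weakly to its left and to the nearest point weakly to its right, where these exist. For $c\in C_j$, the interval $I_c$ meets $F_j$. So whenever $f\in I_c$, one of these two points lies in $I_c$. Hence $c$ receives mass at least $1/2$ in $I_c$.

Double this solution and apply Theorem 5 to $C_j$, with loss $K=O(\lambda(n)^2)$. The total variable cost is at most
$$\sum_j2^j\cdot4K\sum_{f:\,w_f>2^{j-1}}\hat g(z^f)\le16K\sum_fw_f\hat g(z^f).\qquad∎$$

## 4. The algorithm

We use the relaxation
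$$\min\ \mathrm{open}(z)+\mathrm{conn}(z)\quad\text{subject to}\quad z\ge0,\quad\sum_fz^f_c=1\ \ (c\in C),$$
where $\mathrm{conn}(z)=\sum_cq_c\bar d_c$ and $\bar d_c=\sum_fd(c,f)z^f_c$. It is equivalent to the configuration LP. It is solvable in polynomial time, because separation in the dual of that LP is submodular minimization [A+].

Call the client metric *$\beta$-decomposable*, for $\beta\ge1$, if the following holds. For every $\Delta>0$ one can efficiently sample a partition of $C$ into parts of diameter at most $\Delta$ that separates each pair $c,c'$ with probability at most $\beta d(c,c')/\Delta$. It is known that:

- $\beta=O(\log n)$ for every metric [Ba];
- $\beta=O(1)$ for graphs excluding a fixed minor [KPR];
- $\beta=O(1)$ for bounded doubling dimension [GKL].

So Theorems 1 and 3 follow from the next theorem with $\varepsilon=1$.

**Theorem 10.** Given a $\beta$-decomposable instance, a feasible $z$ and $\varepsilon\in(0,1]$, one can sample in polynomial time an assignment $\varphi$ with
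$$\mathbb E\,\mathrm{open}(\varphi)\le\big(\ln(\beta/\varepsilon)+O(\lambda(n)^2)\big)\,\mathrm{open}(z),\qquad \mathbb E\,\mathrm{conn}(\varphi)\le(1+O(\varepsilon))\,\mathrm{conn}(z).$$

*Proof.* **A backup assignment.** We first construct a random assignment $\psi$ with
$$\mathrm{open}(\psi)=O(\lambda(n)^2)\,\mathrm{open}(z),\qquad \mathbb E\,d(c,\psi(c))=O(\beta)\,\bar d_c\quad(c\in C).\tag{3}$$

Let $\pi(f)$ be a client nearest to $f$. For every $c$, we have $d(f,\pi(f))\le d(c,f)$ and $d(c,\pi(f))\le2d(c,f)$.

Choose integers $i_0<i_1$ such that $2^{i_0}$ is at most every positive $\bar d_c$ and $2^{i_1}$ is at least the diameter of $C\cup F$. Polynomially many scales suffice. Sample a partition at each scale $2^i$ with $i_0\le i<i_1$, and use the trivial partition at $i_1$. Let $\mathcal P_i$ be the common refinement of the partitions with index at least $i$. Define
$$F_{c,i}=\{f:\ \pi(f)\text{ and }c\text{ lie in the same part of }\mathcal P_i,\ \ d(f,\pi(f))\le2^i\}.$$
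These sets form a laminar family, so they are intervals in a suitable order of $F$. Also $F_{c,i_1}=F$, and every $f\in F_{c,i}$ has $d(c,f)\le2^{i+1}$. A union bound gives
$$\Pr[f\notin F_{c,i}]\le\frac{d(c,f)}{2^i}+\sum_{j\ge i}\frac{2\beta d(c,f)}{2^j}\le\frac{5\beta d(c,f)}{2^i}.$$
By Markov's inequality, $\Pr[z_c(F_{c,i})<1/2]\le10\beta\bar d_c/2^i$.

Sample two such families independently. If $\bar d_c>0$, let $i(c)$ be the least $i$ for which $z_c(F_{c,i})\ge1/2$ in one of the two families, and let $I_c$ be that set. Then
$$\mathbb E\,2^{i(c)}\le2^{i_0}+\sum_{i\ge i_0}2^i\min\{1,(10\beta\bar d_c/2^i)^2\}=O(\beta\bar d_c).$$
If $\bar d_c=0$, let $I_c=\{f:d(c,f)=0\}$. These sets form a third laminar family.

Restrict each $z_c$ to $I_c$ and rescale it to mass 1, which multiplies entries by at most 2. Applying Lemma 9 to each of the three groups of clients gives (3).

**Sampling.** Let $t=\ln(\beta/\varepsilon)$. Independently of $\psi$, run $\lceil tm\rceil$ rounds of Kleinberg–Tardos rounding [KT]. In each round, choose $f\in F$ and $\theta\in[0,1]$ uniformly, and assign to $f$ all unassigned clients with $z_c^f>\theta$. Assign the clients left at the end according to $\psi$.

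Each round has expected opening cost at most $\mathrm{open}(z)/m$, so all rounds together cost at most $(t+1)\,\mathrm{open}(z)$. They assign $c$ to $f$ with probability at most $z^f_c$. They leave $c$ unassigned with probability $(1-1/m)^{\lceil tm\rceil}\le\varepsilon/\beta$. Together with (3), this proves both bounds. ∎

## 5. The matching lower bound: proof of Theorem 2

As in [ENN], we use a sparse random set system with a large covering gap, and hide a cheap assignment among replicated clients. The hiding idea goes back to [SF, V]. Our function is a two-level variant of the Balcan–Harvey matroids [BH], chosen so that only a factor $1+o(1)$ is lost.

Let $k$ be large, and set
$$m=4^k,\qquad\tau=2^k,\qquad E=k^4m,\qquad t=\ln k-4\ln\ln k.$$

### The set system

Choose $E$ independent uniform $k$-subsets of $F=[m]$, called edges. With probability $1-o(1)$:

- **(H1)** Every degree is at most $2k^5$.
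- **(H2)** If $|J|\le2\tau$, then $\sum_e(|e\cap J|-1)^+\le4|J|$.
- **(H3)** If $|J|\le(t+1)m/k$, then at least $e^{-t}E/6$ edges miss $J$.

(H1) follows from a Chernoff bound, since the mean degree is $k^5$.

For (H2), let $j=|J|$ and $X_e=(|e\cap J|-1)^+$. For $s\ge1$ we have $\Pr[X_e\ge s]\le(kj/m)^{s+1}$. With $u=m^{1/3}$, this gives $\mathbb E\,u^{X_e}\le1+2u(kj/m)^2$. Hence
$$\mathbb E\,u^{\sum_e X_e}\le\exp(2k^6j^2m^{-2/3})\le\exp(j).$$
So $J$ violates (H2) with probability at most $\exp(j)\,m^{-4j/3}$. Summing over the at most $m^j$ sets of each size $j\ge1$ gives $o(1)$.

For (H3), an edge misses $J$ with probability at least $(1-|J|/(m-k))^k\ge e^{-t}/3\ge1/(3k)$. By a Chernoff bound, $J$ violates (H3) with probability at most $\exp(-k^3m/24)$. There are at most $2^m$ sets $J$.

Fix a system with these three properties.

### The instance

Each edge $e$ has its own set $C_e$ of $m$ clients, so $n=k^4m^2$. Put $U=k^2m^2$ and $\delta=U/(n\ln k)$. Join every client of $C_e$ to every $f\in e$ by a link of length $\delta$. Use shortest-path distances, truncated at $k\delta$.

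Let $A_f=\bigcup_{e\ni f}C_e$. Each client independently picks a uniform facility in its edge. Let $B_f\subseteq A_f$ be the clients that pick $f$. The partition $B=(B_f)$ is hidden from the algorithm.

A *state* is a vector $\sigma\in\{0,1,2\}^F$. Let $X_f(\sigma)$ be $\emptyset$, $B_f$ or $A_f$ when $\sigma_f$ is $0$, $1$ or $2$, respectively, and let $X(\sigma)=\bigcup_fX_f(\sigma)$. Put
$$b_0=0,\qquad b_1=m(k^2+1),\qquad b_2=mk^3,\qquad M=\tau(b_1-4m).$$
Define
$$\Psi(S,\sigma)=|S\cup X(\sigma)|+\sum_f\big(b_{\sigma_f}-|X_f(\sigma)|\big),\qquad g_B(S)=\min\Big\{M,\min_{|\mathrm{supp}\,\sigma|\le\tau}\Psi(S,\sigma)\Big\}.$$
Define $g_0$ in the same way, using only states in $\{0,2\}^F$. It does not depend on $B$. By (H2), if $|\mathrm{supp}\,\sigma|\le2\tau$, then
$$\Psi(S,\sigma)\ge|S\setminus X(\sigma)|+\sum_{f\in\mathrm{supp}\,\sigma}(b_{\sigma_f}-4m).\tag{4}$$

**Both functions are matroid rank functions.** Let $g$ be either one. It is integral and monotone, and $0\le g(S)\le|S|$. It remains to check submodularity for sets $S,S'$. If one of them has value $M$, monotonicity suffices. Otherwise take minimizing states $\sigma,\sigma'$. We have $X(\sigma\vee\sigma')=X(\sigma)\cup X(\sigma')$ and $X(\sigma\wedge\sigma')\subseteq X(\sigma)\cap X(\sigma')$. Therefore
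$$\Psi(S\cup S',\sigma\vee\sigma')+\Psi(S\cap S',\sigma\wedge\sigma')\le g(S)+g(S').$$
The second term is at least $g(S\cap S')$. The first is at least $g(S\cup S')$: either its state has support at most $\tau$, or the term is at least $M$ by (4).

**The hidden instance is cheap.** Since $g_B(B_f)\le b_1$, assigning each $B_f$ to $f$ costs at most
$$mb_1+n\delta=(1+O(1/\ln k))\,U.\tag{5}$$

**Under $g_0$, every assignment costs more than $tU$.** Suppose an assignment $(S_f)$ costs at most $tU$. Call $f$ *saturated* if $g_0(S_f)=M$. Choose a minimizing state for each unsaturated facility, and let $J$ be the union of their supports. By (4),
$$|J|\le tU/(b_2-4m)\le(t+1)m/k.$$
By (H3), at least $e^{-t}n/6=(\ln k)^4n/(6k)$ clients lie outside $\bigcup_{f\in J}A_f$. By (4), at most $tU=o(n/k)$ of them are assigned to unsaturated facilities.

There are at most $tU/M\le2tm/\tau$ saturated facilities. Let $R=\lfloor k/(20\ln k)\rfloor$. By (H1), at most $mk^{6R}\le me^{0.3k}$ clients are within distance $R\delta$ of any one facility. So only $o(n/k)$ clients are within $R\delta$ of a saturated facility. The connection cost is thus at least
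$$\frac{(\ln k)^4n}{7k}\,R\delta=\Omega((\ln k)^2)\,U>tU,$$
a contradiction.

**The two functions are hard to distinguish.** Call $S$ *balanced* if, for every edge $e$, every $f\in e$ and both $Y\in\{S\cap C_e,\ C_e\}$,
$$|Y\cap B_f|\le|Y|/k+m/(2k^5).$$
By Hoeffding's inequality, a fixed $S$ is unbalanced with probability at most $2kE\exp(-m/(2k^{10}))$.

We claim that $g_B(S)=g_0(S)$ for balanced $S$. Among states with support at most $\tau$ that minimize $\Psi(S,\cdot)$, take one with the fewest entries equal to 1. Suppose $\sigma_f=1$. Put
$$S'=S\cup\bigcup_{h:\,\sigma_h=2}A_h,\qquad\alpha=|S'\cap B_f|,\qquad\gamma=|S'\cap(A_f\setminus B_f)|.$$
The sets $B_h$ are disjoint, so lowering $\sigma_f$ to 0 changes $\Psi$ by $\alpha-b_1$. Raising it to 2 changes $\Psi$ by at most $b_2-b_1-\gamma$. Both changes must be positive, so $\alpha>b_1$ and $\gamma<b_2-b_1$.

Balance and (H1) give $\alpha\le(\alpha+\gamma)/k+m$. Hence
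$$(k-1)b_1<(k-1)\alpha\le\gamma+km<b_2-b_1+km.$$
This contradicts $kb_1=b_2+km$, and proves the claim.

Now fix an algorithm's random bits and run it on $g_0$. Its queries and its $m$ output sets do not depend on $B$. If it makes at most $\exp(n^{1/3})$ queries, all these sets are balanced with probability at least $1-1/k$. In that case it behaves identically on $g_B$ and pays more than $tU$.

Averaging over the random bits and using (5), some $B$ forces ratio at least $t-O(1)$. Since $\ln\ln n=\ln k+O(1)$, this is $\ln\ln n-4\ln\ln\ln n-O(1)$. ∎

## 6. The triple logarithm is necessary: proof of Theorem 4

We first build a gap instance for Theorem 5 whose intervals are subtrees. Let $k$ be large, and set
$$r=2k,\qquad B=k^3,\qquad L=B^r,\qquad D=B^L,\qquad W=5^k.$$
Let $N_j(a)$ be the least multiple of $B^j$ strictly greater than $a$. It is nondecreasing in $j$. Moreover, $N_j(a)<N_{j+1}(a)$ unless digit $j$ of $a$, meaning the coefficient of $B^j$ in base $B$, equals $B-1$.

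**Clients.** The facilities are the strings in $[W]^{D+1}$, viewed as the leaves of the tree of prefixes. A *seed* is a triple $\omega=(t,p,x)$ of integers $0\le t<D$ and $0\le p<L$ and a leaf $x$. For $i\in[r]$, put $h_i=N_{N_i(p)}(t)\le D$, and let $v_i$ be the prefix of $x$ of length $h_i$.

For each $k$-subset $S\subseteq[r]$ there is a client $c(\omega,S)=(t,p,S,v_{\max S})$. Equal tuples are the same client. Its *allowed* leaves are those below $v_{\min S}$. The fractional solution $z$ gives it mass $1/k$ on the leftmost leaf below $v_i$, for each $i\in S$.

For a set $\Phi$ of clients, let $g_\Phi(A)=\mathbf 1[A\cap\Phi\ne\emptyset]$. Under $g_\Phi$, an assignment $\varphi$ costs $|\varphi(\Phi)|$. The value of $z$ is at most $1/k$ times the number of pairs $(i,v_i)$ used by clients of $\Phi$. Our $g$ will be a nonnegative combination of such functions, of two kinds.

For the analysis, fix any assignment $\varphi$ to allowed leaves. Let $u(\omega,S)$ be the length of the longest common prefix of $x$ and $\varphi(c(\omega,S))$. For $2\le i\le r-2$, let $\mathcal E_i$ be the set of seeds for which some $S$ with $i,i+1\notin S$ has $h_i\le u(\omega,S)<h_{i+1}$.

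**First kind.** Let $\Phi$ consist of all clients of a uniform seed $\omega$. Its fractional value is at most $r/k=2$.

We have $h_1<\dots<h_r$ except with probability at most $2r/B$. Also $u(\omega,S)\le h_{\max S}$ for all $S$, except with probability at most $4^k/W$, because the next symbol of $x$ is uniform given the client.

Suppose both properties hold and $|\varphi(\Phi)|\le k/2$. Each leaf of $\varphi(\Phi)$ has its common-prefix length with $x$ in some zone $[h_i,h_{i+1})$, where $h_{r+1}=\infty$. For each such zone, forbid $i$ and $i+1$. At most $k$ indices are forbidden, so some $S$ avoids them all. Since $h_{\min S}\le u(\omega,S)\le h_{\max S}$, this $S$ witnesses some $\mathcal E_i$. Therefore
$$\Pr\big[|\varphi(\Phi)|>k/2\big]+\sum_i\Pr[\mathcal E_i]\ge1-o(1).\tag{6}$$

**Second kind.** Fix $2\le i\le r-2$. Choose $t$ and $p$ uniformly. Choose leaves $x^1,\dots,x^B$ uniformly, subject to sharing their first $t$ symbols and having pairwise distinct next symbols. For $0\le a<B$, let $p_a$ be $p$ with digit $i+1$ replaced by $a$. Put
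$$s_a=N_{i-1}(p_a),\qquad t_a=(t-B^{s_a})\bmod D,\qquad\omega_{ab}=(t_a,p_a,x^b).$$
For uniform $a$ and $b$, the seed $\omega_{ab}$ is uniform.

Call $a$ *regular* if $s_a<N_i(p_a)$ and digit $s_a$ of $t$ is nonzero. This fails with probability at most $2/B$. Let $\Phi_i$ consist of all clients $c(\omega_{ab},S)$ with $a$ regular and $i,i+1\notin S$.

For regular $a$, we have $N_{s_a}(t_a)\le t$, and $N_s(t_a)=N_s(t)$ for all $s>s_a$. So $v_j(\omega_{ab})$ does not depend on $b$ when $j\le i-1$, and does not depend on $a$ when $j\ge i+2$. The fractional value of $\Phi_i$ is therefore at most $Br/k=2B$.

For regular $a$, the zone $[h_i,h_{i+1})$ of $\omega_{ab}$ is
$$\big[N_{N_i(p_a)}(t),\ N_{N_{i+1}(p_a)}(t)\big)\subseteq(t,\infty).$$
These zones are disjoint for distinct $a$, since $N_{i+1}(p_a)<N_i(p_{a'})$ when $a<a'$.

It follows that distinct pairs $(a,b)$ with $a$ regular and $\omega_{ab}\in\mathcal E_i$ give distinct leaves of $\varphi(\Phi_i)$. Indeed, symbol $t+1$ of the leaf identifies $b$, and its common-prefix length with $x^b$ then identifies $a$. Hence
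$$\mathbb E\,|\varphi(\Phi_i)|\ge B^2\big(\Pr[\mathcal E_i]-2/B\big).\tag{7}$$

**The gap.** Let
$$g=\mathbb E\,g_\Phi+\frac1{Br}\sum_i\mathbb E\,g_{\Phi_i}.$$
This function does not depend on $\varphi$, and $\mathrm{val}(z)\le4$. By (6) and (7), every assignment to allowed leaves has $g$-cost at least $(1-o(1))k/2-2\ge k/3$.

**Conversion to SFL.** Let $n_0\le DL4^kW^{D+1}$ be the number of clients, and let $\Gamma=kn_0$. Place distinct leaves with common-prefix length $u$ at distance $\Gamma^{-u}/n_0$. This is a hierarchically well-separated tree metric. Replace each client by $\Gamma^{h_{\min S}}$ copies, located at one of its allowed leaves. Evaluate $g$ on a set of copies by taking their originals.

The fractional connection cost is at most 1, so the LP value is at most 5. If all copies of some client go to leaves that are not allowed, they pay at least $\Gamma/n_0=k$. Otherwise every client has a copy at an allowed leaf, and the opening cost is at least $k/3$ by monotonicity. So the gap is at least $k/15$.

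Finally, $n\le n_0\Gamma^D$ gives $\lambda(n)=O(k\log k)$. ∎

## 7. Joint replenishment

In submodular joint replenishment, each demand is an item with a due date in $[T]$, and must be ordered by that date. Its holding cost does not decrease if it is ordered earlier. Each period's order costs a monotone submodular function of the set of items ordered.

**Corollary 11.** This problem has a deterministic polynomial-time $O(\lambda(T)^2)$-approximation. Its standard LP has integrality gap $\Omega(\lambda(T)/\log\lambda(T))$.

*Proof.* Treat demands as clients, and let $g(S)$ be the ordering cost of the items in $S$. Solve the LP. Following Nagarajan and Shi [NS], let $I_c$ run from the median of the fractional order times of $c$ to its due date. This interval holds at least half the mass of $c$. Any time in it has holding cost at most twice the fractional holding cost of $c$. Apply Theorem 5 to the doubled solution.

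For the gap, take the instance of Section 6 before its conversion to SFL. Let the periods be the $T=W^{D+1}$ leaves in lexicographic order. Each client is an item due at its last allowed leaf. Its holding cost is zero on its allowed leaves and prohibitive before them. ∎
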